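\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\BB{\mathbb B}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\sr{\mathsf r}
\newcommand\st{\mathsf s}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mean Field FBSDEs with Measurable Coefficients]{Mean Field Forward-Backward Equations with Measurable Coefficients and Fully Coupled Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H10; Secondary 35K59, 49N80}

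\begin{abstract}
We prove that nondegenerate Forward Backward Stochastic Differential Equations (FBSDEs) of mean field type are solvable without any Lipschitz or monotonicity assumption. The drift, the driver and the volatility are measurable in time and in the forward variable, and continuous in $(Y,Z)$ and in the law of $(X,Y,Z)$. The dimensions are arbitrary, and so is the horizon if the backward data are sublinear in the forward variable. The volatility may depend on $Z$ and on its law, provided that the algebraic equation linking $Z$ to the gradient of the value function has a continuous root. An example with bounded Lipschitz coefficients shows that this proviso cannot be removed. Our solutions are weak in general. They are strong when the volatility is independent of the variable $Z$ and locally Lipschitz in $(X,Y)$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A forward-backward system is said to be of mean field, or McKean-Vlasov, type when the distribution of its solution enters its coefficients. Such systems express the optimality conditions of the mean field games of Lasry and Lions \cite{LL} and of the control of McKean-Vlasov dynamics, see \cite{CDbook}. Carmona and Delarue \cite{CD} proved that they can be solved on any time interval when the noise is nondegenerate. They assumed that the coefficients are Lipschitz continuous, that the terminal condition is bounded, that the driver is bounded in $(X,Z)$, and that the volatility does not depend on $Z$. Their interaction is through the law of $(X,Y)$. An extension to the law of $Z$ is indicated in \cite[Remark 1]{CD}, without details.

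Our aim is to show that nondegeneracy yields existence under far weaker conditions. We require no regularity of the drift, the driver or the volatility in $(t,x)$, and no modulus of continuity in the other arguments. We allow linear growth, up to a restriction on the product of two slopes which cannot be avoided. Most importantly, all three coefficients, \emph{including the volatility}, may depend on $Z$ and on the law of $(X,Y,Z)$, and $Y$ may have any dimension.

The results obtained since \cite{CD} are of two kinds. Under monotonicity conditions, the continuation method gives existence and uniqueness for very general Lipschitz couplings: see \cite{BYZ} and, for an interaction through the law of the whole solution, the recent paper of Feng and Garry \cite{FG}. Without monotonicity, the closest work is that of Nam and Xu \cite{NX}, preceded in the absence of interaction by Luo, Menoukeu-Pamen and Tangpi \cite{LMT}. In \cite{NX} the drift, the driver and the terminal condition are measurable in $x$. However, the volatility is a function of $(t,x)$ alone and is locally Lipschitz in $x$, only the law of $X$ appears, the drift is bounded in $z$, and the driver is Lipschitz in $(y,z)$ (uniformly continuous if $Y$ is scalar). Theorem \ref{th:main} below removes each of these restrictions. It does not cover the superlinear growth regimes of \cite{NX}, nor quadratic drivers such as those of \cite{DG,HS}.

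To our knowledge the theorem is new even without interaction. Delarue \cite{Delarue02} and Delarue and Guatteri \cite{DG} treat volatilities which are independent of $Z$ and respectively Lipschitz and H\"older continuous in $x$. The weak solutions of Ma, Zhang and Zheng \cite{MZZ} and of Wang and Zhang \cite{WZ} are built for continuous coefficients, and rely on additional regularity of the approximating processes $Z$ or of the associated PDE. In our setting the gradient of the value function need not be locally bounded. We replace gradient bounds by two facts which are valid for arbitrary uniformly elliptic diffusion matrices. First, the gradients are compact for the convergence in measure (Lemma \ref{le:compact}). Second, their squares are uniformly integrable along the forward process (Lemma \ref{le:ui}). The latter is the main new estimate of the paper.

Section \ref{se:fbsde} contains the existence theorem, its proof and the counter-examples. In Section \ref{se:applications} we apply it to two optimization problems whose optimality systems involve $Z$ in the volatility, or the law of $Z$ in the driver.

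\section{\textbf{Solvability of Nondegenerate Mean Field Systems}}
\label{se:fbsde}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix and for the Lebesgue measure of a set, and ${}^\dagger$ for transposition. The law of a random variable $\xi$ is $\PP_\xi$. The space $\cP_2(\RR^k)$ of probability measures with finite second moment carries the Wasserstein distance $W_2$, and $M(\mu)=(\int|\cdot|^2d\mu)^{1/2}$. Marginals are indicated by superscripts, as in $\mu^x$ or $\mu^{y,z}$. For $L\ge1$, $\bS_L$ is the set of symmetric $d\times d$ matrices with eigenvalues in $[L^{-1},L]$. Open balls of $\RR^d$ are denoted by $\BB_r(x)$, with $\BB_r=\BB_r(0)$, and
$$\cC_r(t,x)=[t,t+r^2)\times\BB_r(x).$$
The oscillation $\osc_Uu$ is the diameter of $u(U)$. The usual parabolic Sobolev spaces are denoted by $W^{1,2}_\sr$.

\subsection{Assumptions and Main Result}

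Given $T>0$ and $\lambda\in\cP_2(\RR^d)$, we study the system
\begin{equation}
\label{fo:fbsde}
\begin{split}
&dX_t=B(t,X_t,Y_t,Z_t,\mu_t)dt+\Sigma(t,X_t,Y_t,Z_t,\mu_t)dW_t,\\
&dY_t=-F(t,X_t,Y_t,Z_t,\mu_t)dt+Z_tdW_t,\qquad 0\le t\le T,\\
&\mu_t=\PP_{(X_t,Y_t,Z_t)},\qquad \PP_{X_0}=\lambda,\qquad Y_T=G(X_T,\PP_{X_T}).
\end{split}
\end{equation}
Here $W$ is an $m$-dimensional Wiener process and $(X,Y,Z)$ takes values in $\RR^d\times\RR^p\times\RR^{p\times m}$. A \emph{weak solution} consists of a filtered probability space, a Wiener process $W$ for this filtration, and progressively measurable processes satisfying \eqref{fo:fbsde}, with $X,Y$ continuous and
$$\EE\Big[\sup_{t\le T}(|X_t|^2+|Y_t|^2)+\int_0^T|Z_t|^2dt\Big]<\infty.$$
No orthogonal martingale is allowed in the backward equation. The solution is \emph{strong} if it is adapted to the augmented filtration of $(X_0,W)$. All the coefficients are Borel measurable, and we assume the following.

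\vskip4pt
(H1) For each $(t,x)$, the functions $B$, $F$ and $\Sigma$ are continuous in $(y,z,\mu)$. In addition, one of the following holds:
\begin{itemize}
\item[(a)] $G$ is continuous;
\item[(b)] $G(x,\cdot)$ is continuous for each $x$, and $\Sigma$ is independent of the variables $(y,z)$ and H\"older continuous in $x$, uniformly in $(t,\mu)$.
\end{itemize}

\vskip4pt
(H2) There are constants $L\ge1$ and $K,\ell_1,\ell_2\ge0$ such that
\begin{equation*}
\begin{split}
|B(t,x,y,z,\mu)|&\le K+L\big(|x|+M(\mu^x)\big)+\ell_1\big(|y|+|z|+M(\mu^{y,z})\big),\\
|F(t,x,y,z,\mu)|&\le K+\ell_2\big(|x|+M(\mu^x)\big)+L\big(|y|+|z|+M(\mu^{y,z})\big),\\
|G(x,\mu^x)|&\le K+\ell_2\big(|x|+M(\mu^x)\big).
\end{split}
\end{equation*}

\vskip4pt
(H3) The function $\Sigma\Sigma^\dagger$ takes its values in $\bS_L$.

\vskip4pt
(H4) There is a Borel function $\zeta(t,x,y,q,\nu)\in\RR^{p\times m}$, where $q\in\RR^{p\times d}$ and $\nu\in\cP_2(\RR^d\times\RR^p\times\RR^{p\times d})$, which is continuous in $(y,q,\nu)$ for each $(t,x)$, satisfies $|\zeta|\le\sqrt L|q|$, and solves
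\begin{equation}
\label{fo:root}
\zeta(t,x,y,q,\nu)=q\,\Sigma\big(t,x,y,\zeta(t,x,y,q,\nu),\zeta_t[\nu]\big).
\end{equation}
Here $\zeta_t[\nu]$ is the image of $\nu$ under $(x,y,q)\mapsto(x,y,\zeta(t,x,y,q,\nu))$.

\vskip4pt
Assumption (H4) is the mean field form of the first step of the scheme of Ma, Protter and Yong \cite{MPY}. \emph{It holds automatically if $\Sigma=\Sigma(t,x,y,\mu^{x,y})$}, with $\zeta=q\Sigma(t,x,y,\nu^{x,y})$. It also holds if $\Sigma=\Sigma(t,x,y,z,\mu^{x,y})$ and the equation $z=q\Sigma(t,x,y,z,\nu^{x,y})$ never has two solutions. Indeed, a root exists by Brouwer's theorem, it is continuous by compactness, and its graph is Borel. For an example involving the law of $Z$, take $\Sigma=s(M(\mu^z))I_d$, with $s$ positive and continuous and $\rho\mapsto\rho/s(\rho)$ strictly increasing. Then $\zeta=s(\rho)q$, where $\rho/s(\rho)=M(\nu^q)$.

\begin{theorem}
\label{th:main}
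There exists $\varepsilon_0>0$, depending only on $L,T,d,p$, such that the following holds under (H1--4) whenever $\ell_1\ell_2\le\varepsilon_0$.

(i) For every $\lambda\in\cP_2(\RR^d)$, the system \eqref{fo:fbsde} has a weak solution. It is of the form $Y_t=u(t,X_t)$, $Z_t=v(t,X_t)$, with $u,v$ Borel and $u$ locally H\"older continuous on $[0,T)\times\RR^d$.

(ii) Assume also that $\Sigma$ is independent of the variable $z$ and is locally Lipschitz in $(x,y)$, uniformly in $(t,\mu)$. Then \eqref{fo:fbsde} has a strong solution on every probability space carrying a Wiener process $W$ and an independent initial condition of law $\lambda$.
\end{theorem}

\begin{remark}
The constant $\varepsilon_0$ does not depend on $K$. So there is no restriction on $T$ or on the size of the coefficients when $F$ and $G$ are sublinear in $|x|+M(\mu^x)$, since $\ell_2$ can then be made arbitrarily small by increasing $K$. The assumptions of \cite[Theorem 1]{CD} imply those of part (ii), with $\ell_2=0$.
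\end{remark}

The proof goes as follows. We first establish estimates for linear parabolic systems which do not involve the regularity of the coefficients. Schauder's theorem then provides a solution to a truncated and mollified version of \eqref{fo:fbsde}. The estimates show that the gradients of the resulting value functions, evaluated along the forward processes, converge strongly in $L^2$ along a subsequence. This lets us pass to the limit as in Krylov's construction of diffusions with measurable coefficients \cite[Section 2.6]{Krylov80}. Part (ii) follows by proving pathwise uniqueness for the limiting forward equation.

\subsection{Preliminary Estimates}

For $a:[0,T]\times\RR^d\to\bS_L$ we set $\cL_a=\partial_t+\frac12\tr(a\,\partial_x^2)$, acting componentwise. We call $(a,b,f,u)$ a \emph{regular system} if $a$ is Lipschitz continuous, $b$ and $f$ are bounded and Borel, $u\in W^{1,2}_\sr((0,T)\times\RR^d;\RR^p)$ for all $\sr\in[2,\infty)$, and
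\begin{equation}
\label{fo:pde}
\cL_au+\partial_xu\,b+f=0\qquad\text{a.e.}
\end{equation}
In particular $u$ and $\partial_xu$ are bounded and uniformly continuous. The equation
\begin{equation}
\label{fo:sde}
dX_s=b(s,X_s)ds+a^{1/2}(s,X_s)dW_s,
\end{equation}
in which $W$ is $d$-dimensional, is well posed in law and defines a strong Markov family $\PP_{t,x}$. We denote by $\PP^0_{t,x}$ the family obtained for $b=0$. We put $Y_s=u(s,X_s)$ and $Q_s=\partial_xu(s,X_s)$, and we often omit the argument $(s,X_s)$. The It\^o-Krylov formula gives
$$dY_s=-f\,ds+Q_sa^{1/2}dW_s\qquad\text{under }\PP_{t,x}.$$

We shall use three known results, whose constants depend only on $d,L,T$.

\vskip4pt
(K1) \emph{Krylov's estimate} \cite[Section 2.3]{Krylov80}. For every Borel set $\Gamma$,
$$\EE^0_{t,x}\int_t^T\one_\Gamma(s,X_s)ds\le C|\Gamma|^{1/(d+1)}.$$

\vskip4pt
(K2) \emph{The Krylov-Safonov estimate} \cite{KS}. Let $\Gamma$ be a compact subset of $\cC_r(t,x)\cap\{s\ge t+r^2/2\}$ with $|\Gamma|\ge|\cC_r(t,x)|/5$. From any starting point in $\cC_{r/2}(t,x)$, the driftless process $(s,X_s)$ hits $\Gamma$ before leaving $\cC_r(t,x)$ with probability at least $c_0>0$.

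\vskip4pt
(K3) \emph{The one-sided $W^{2,\eta}$ estimate}, which originates in \cite{Lin}. Let $w$ belong to all the spaces $W^{1,2}_\sr((0,1)\times\BB_1)$, $\sr<\infty$, and satisfy $\cL_aw\ge0$ a.e. Then, for $l>0$, all the points $(t,x)\in(\frac14,\frac12)\times\BB_{1/2}$ outside a set of measure at most $C(\sup|w|/l)^\eta$ satisfy
\begin{equation}
\label{fo:touch}
w(t,x')\le w(t,x)+\partial_xw(t,x)(x'-x)+l|x'-x|^2,\qquad x'\in\BB_1,
\end{equation}
where $\eta>0$. This is \cite[Proposition 3.1]{Daniel} applied to $-w(-t,x)$, Sobolev supersolutions being viscosity supersolutions \cite{CKS}.

\vskip4pt
To pass from $\PP^0$ to $\PP$ we use the elementary inequality
\begin{equation}
\label{fo:entropy}
\PP_1(E)\log\big(1/\PP_2(E)\big)\le\cH(\PP_1|\PP_2)+\log2,
\end{equation}
where $\cH$ is the relative entropy. Up to a stopping time $\tau$, Girsanov's theorem gives $\cH(\PP^0_{t,x}|\PP_{t,x})\le\frac L2\EE^0_{t,x}\int_t^\tau|b|^2ds$ and $\cH(\PP_{t,x}|\PP^0_{t,x})\le\frac L2\EE_{t,x}\int_t^\tau|b|^2ds$.

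We say that a regular system has \emph{size $A$} if there is a bounded Borel function $\kappa\ge1$ such that
\begin{equation}
\label{fo:size}
\int_0^T\kappa^2dt\le A,\qquad|u|\le A(1+|x|),\qquad|b|+|f|\le A\big(\kappa(t)+|x|+|\partial_xu|\big).
\end{equation}
In Lemmas \ref{le:energy}--\ref{le:ui} we fix such a system and a radius $R\ge1$. \emph{Constants depend only on $A,R,L,T,d,p$}, unless otherwise stated. On $[0,T]\times\overline\BB_R$ we have $|u|\le C$ and $|b|+|f|\le C(\kappa+|\partial_xu|)$. A cylinder is \emph{admissible} if it is contained in $[0,T]\times\BB_R$.

The first two lemmas adapt the H\"older estimate of Delarue \cite{Delarue03}. The exponential test function is classical, see \cite{LSU}. We include the proofs because $\kappa$ is controlled in $L^2$ only.

\begin{lemma}
\label{le:energy}
(i) There is a constant $N_0\ge1$ such that, for $e\in\RR^p$ with $|e|\le1$, the function $w=\exp(N_0|u-e|^2)$ satisfies
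$$\cL_aw\ge C^{-1}|\partial_xu|^2-C\kappa^2\qquad\text{a.e. in }[0,T]\times\BB_R.$$

(ii) Let $r^2\le T$ and $\omega\ge0$. Let $\tau\le(t+r^2)\wedge T$ be a stopping time such that $|X_s|\le R$ and $|Y_s-Y_t|\le\omega$ on $[t,\tau]$. Let $\PP'$ be the Girsanov transform of $\PP_{t,x}$ which adds to \eqref{fo:sde} a bounded progressively measurable drift $\gamma$, possibly zero, with $\int_t^\tau|Q_s\gamma_s|ds\le\omega$. Then
$$\EE'\int_t^\tau|Q_s|^2ds\le C(\omega^2+r^2).$$
\end{lemma}

\begin{proof}
(i) With $\bar u=u-e$, equation \eqref{fo:pde} gives
$$\cL_aw=N_0w\Big[-2\bar u\cdot(\partial_xu\,b+f)+|\partial_xu\,a^{1/2}|^2+2N_0|\bar u^\dagger\partial_xu\,a^{1/2}|^2\Big].$$
We have $2|\bar u^\dagger\partial_xu|\,|b|\le2N_0L^{-1}|\bar u^\dagger\partial_xu|^2+L|b|^2/(2N_0)$. So the bracket is at least
$$L^{-1}|\partial_xu|^2-CN_0^{-1}(\kappa^2+|\partial_xu|^2)-C(\kappa+|\partial_xu|).$$
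For $N_0$ large this exceeds $(2L)^{-1}|\partial_xu|^2-C\kappa^2$. We conclude since $1\le w\le C$.

(ii) Let $I=\EE'\int_t^\tau|Q_s|^2ds$, which is finite. It\^o's formula for $|Y_s-Y_t|^2$ yields
$$L^{-1}I\le\omega^2+2\omega\Big(\omega+\EE'\int_t^\tau|f|ds\Big)\le3\omega^2+C\omega r(1+I^{1/2}),$$
and Young's inequality completes the proof.
\end{proof}

\begin{lemma}
\label{le:holder}
There is a constant $\alpha\in(0,1)$ such that, for every admissible cylinder $\cC_r(t,x)$ and every $\delta\in(0,1]$,
$$\osc_{\cC_{\delta r}(t,x)}u\le C\delta^\alpha\big(\osc_{\cC_r(t,x)}u+r\big).$$
\end{lemma}

\begin{proof}
Let $u_+$ and $u_-$ be the supremum and the infimum of a component $u^i$ on $\cC_r(t,x)$. Changing the sign of $u^i$ if necessary, we find a set $\Gamma$ as in (K2) on which $u^i\le(u_++u_-)/2$. Start the process from $(s,x')\in\cC_{r/2}(t,x)$, and let $\tau$ be the first time it hits $\Gamma$ or leaves $\cC_r(t,x)$.

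By Lemma \ref{le:energy}(i) and It\^o's formula, $\EE^0_{s,x'}\int_s^\tau|Q|^2\le C$. Hence $\cH(\PP^0_{s,x'}|\PP_{s,x'})\le C$ up to time $\tau$. By (K2) and \eqref{fo:entropy}, $\PP_{s,x'}((\tau,X_\tau)\in\Gamma)\ge\theta$ for a constant $\theta\in(0,1)$. Lemma \ref{le:energy}(ii) gives $\EE_{s,x'}\int_s^\tau|f|\le Cr$, so that
$$u^i(s,x')\le\EE_{s,x'}[Y^i_\tau]+Cr\le u_+-\tfrac\theta2(u_+-u_-)+Cr.$$
Thus $\osc_{\cC_{r/2}(t,x)}u^i\le(1-\theta/2)\osc_{\cC_r(t,x)}u^i+Cr$. Iteration proves the claim with $2^{-\alpha}=1-\theta/2$.
\end{proof}

The next lemma is the key step. It says that if $u$ has slope $k$ at some scale, then the diffusion spends a fixed fraction of its time where the gradient is at least of order $k$. Otherwise we could steer $X$ to any nearby point, as in the proof of the support theorem, while acting only when the gradient is small. This would hardly move $Y$, so $u$ would be nearly constant.

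\begin{lemma}
\label{le:steer}
There are constants $c>0$ and $k_0\ge1$ with the following property. Assume that $\cC_{3r}(t,x)$ is admissible, that $k\ge k_0$, and that
$$\osc_{\cC_r(t,x)}u\ge kr,\qquad\osc_{\cC_{3r}(t,x)}u\le3kr.$$
Then the exit time $\tau$ of $(s,X_s)$ from $\cC_{3r}(t,x)$ satisfies
$$\EE_{t,x}\int_t^\tau\one_{\{|Q_s|>ck\}}ds\ge cr^2.$$
\end{lemma}

\begin{proof}
Pick $(t',x')$ in the closure of $\cC_r(t,x)$ with
\begin{equation}
\label{fo:gap}
|u(t',x')-u(t,x)|\ge kr/2.
\end{equation}
Since $\cC_r(t',x')\subset\cC_{3r}(t,x)$, Lemma \ref{le:holder} provides a constant $\delta\in(0,1)$ such that $\osc_{\cC_{\delta r}(t',x')}u\le kr/8$. Set
$$t_1=t'+\delta^2r^2\in[t+\delta^2r^2,t+2r^2],\qquad\tau_1=\tau\wedge t_1,\qquad\Theta=\int_t^{\tau_1}\one_{\{|Q_s|>ck\}}ds.$$
We shall choose a large constant $N$, and then $c\le1/(128N)$. Suppose that the conclusion fails, so that $\EE_{t,x}[\Theta]<cr^2$. Let $\PP'$ be obtained from $\PP_{t,x}$ by adding the drift
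$$\gamma_s=-Nr^{-2}(X_s-x')\one_{\{|Q_s|\le ck,\ s<\tau_1\}}.$$
We have $|\gamma_s|\le4N/r$. So the second moment of $d\PP'/d\PP_{t,x}$ is at most $e^{32LN^2}$. Since $\Theta\le2r^2$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{fo:theta}
\EE'[\Theta]\le e^{16LN^2}\sqrt{2c}\;r^2.
\end{equation}

We first consider $Y$. We have $\int_t^{\tau_1}|Q_s\gamma_s|ds\le8Nckr\le kr/16$. Moreover $kr\le C$, because $u$ is bounded on $[0,T]\times\BB_R$. Lemma \ref{le:energy}(ii) with $\omega=3kr$ then gives
\begin{equation}
\label{fo:bf}
\EE'\int_t^{\tau_1}(|b|^2+|f|^2)ds\le C,
\end{equation}
with $C$ independent of $N,c,k,r$. For $k_0$ large enough it follows that
\begin{equation}
\label{fo:ystart}
|\EE'[Y_{\tau_1}]-u(t,x)|\le Cr+kr/16\le kr/8.
\end{equation}

We now consider $X$. Write $e(s)=\exp(-Ns/r^2)$ and let $W'$ be the Wiener process under $\PP'$. For $s\le\tau_1$, variation of constants gives
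$$X_s=x'+e(s-t)(x-x')+I_s+O_s+J_s,$$
where
$$I_s=\int_t^se(s-s')\,b\,ds',\qquad O_s=\int_t^se(s-s')\,a^{1/2}dW'_{s'},\qquad|J_s|\le4N\Theta/r.$$
By \eqref{fo:bf}, $\EE'[\sup_{s\le\tau_1}|I_s|^2]\le Cr^2/N$. The drift of $|O_s|^4$ is at most $-4Nr^{-2}|O_s|^4+C|O_s|^2\le Cr^2/N$. Optional stopping therefore yields
$$\PP'\Big(\sup_{s\le\tau_1}|I_s|\vee|O_s|>\delta r/4\Big)\le\frac C{N\delta^4}.$$
Fix $N$ so that this is at most $1/48$ and $e^{-N\delta^2}\le\delta/4$. Using \eqref{fo:theta}, fix $c\le1/(128N)$ so that $\PP'(4N\Theta/r>\delta r/4)\le1/48$.

With $\PP'$-probability at least $23/24$, the process $X$ then stays within $3\delta r/4$ of the segment $[x,x']$ until $\tau_1$. On this event $\tau_1=t_1$ and $|X_{t_1}-x'|\le\delta r$, whence $|Y_{\tau_1}-u(t',x')|\le kr/8$. Off this event the same difference is at most $3kr$. Thus $|\EE'[Y_{\tau_1}]-u(t',x')|\le kr/4$. Together with \eqref{fo:ystart}, this contradicts \eqref{fo:gap}.
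\end{proof}

We deduce an inequality between level sets of the kind used in Gehring's lemma \cite{Gehring}. Stopping times take the place of the covering argument. Let $\tau_R=\inf\{s\ge0:|X_s|\ge R\}$.

\begin{lemma}
\label{le:ui}
Let $S<T$ and let $X$ solve \eqref{fo:sde} from time $0$, with any initial law. Then, with $C$ depending also on $S$,
$$\EE\int_0^{S\wedge\tau_R}|Q_s|^2\one_{\{|Q_s|\ge k\}}ds\le\frac C{\log k},\qquad k\ge2.$$
\end{lemma}

\begin{proof}
We use the preceding lemmas with $R+1$ in place of $R$. Put $r_0=\frac13(1\wedge\sqrt{T-S})$. Then $\cC_{3r}(t,x)$ is admissible for $t\le S$, $|x|\le R$ and $r\le r_0$. Fix a constant $k_1\ge k_0$ such that $k_1r_0$ exceeds the oscillation of $u$ on $[0,T]\times\BB_{R+1}$. For $k\ge k_1$ consider the compact set
$$\Gamma_k=\big\{(t,x)\in[0,S]\times\overline\BB_R:\ |\partial_xu(t,x)|\ge k\sqrt d\big\}.$$
On $\Gamma_k$ the operator norm of $\partial_xu$ is at least $k$. By uniform continuity of $\partial_xu$, there is $r_*\in(0,r_0]$, depending on $u$, such that $\osc_{\cC_{r_*}(t,x)}u\ge kr_*$ for all $(t,x)\in\Gamma_k$. Therefore
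$$\rho(t,x)=\max\big\{r\in[r_*,r_0]:\ \osc_{\cC_r(t,x)}u\ge kr\big\}$$
is well defined and upper semicontinuous on $\Gamma_k$. We have $\osc_{\cC_{3\rho}(t,x)}u\le3k\rho$, by maximality if $3\rho\le r_0$ and by the choice of $k_1$ otherwise. If $\tau$ is the exit time from $\cC_{3\rho}(t,x)$, Lemmas \ref{le:energy}(ii) and \ref{le:steer} give
\begin{equation}
\label{fo:local}
\EE_{t,x}\int_t^\tau|Q_s|^2ds\le Ck^2\rho^2\le Ck^2\,\EE_{t,x}\int_t^\tau\one_{\{|Q_s|>ck\}}ds.
\end{equation}

Set $T_0=0$. Let $S_j$ be the first time in $[T_{j-1},S\wedge\tau_R]$ at which $(s,X_s)\in\Gamma_k$, the construction ending if there is none. Let $T_j$ be the subsequent exit time from the cylinder based at $(S_j,X_{S_j})$ with radius $3\rho(S_j,X_{S_j})$. Since $\rho\ge r_*$ and $X$ is continuous, there are finitely many intervals $[S_j,T_j)$. They are disjoint and contained in $[0,T\wedge\tau_{R+1}]$, and they contain every $s\le S\wedge\tau_R$ with $(s,X_s)\in\Gamma_k$. We apply \eqref{fo:local} at each $S_j$, by the strong Markov property, and sum over $j$:
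$$\EE\int_0^{S\wedge\tau_R}|Q_s|^2\one_{\{|Q_s|\ge k\sqrt d\}}ds\le Ck^2\,\EE\int_0^{T\wedge\tau_{R+1}}\one_{\{|Q_s|>ck\}}ds.$$
The left-hand side is nonincreasing in $k$. Integration against $dk/k$ over $[k_1,k']$ thus gives
$$\log(k'/k_1)\;\EE\int_0^{S\wedge\tau_R}|Q_s|^2\one_{\{|Q_s|\ge k'\sqrt d\}}ds\le C\,\EE\int_0^{T\wedge\tau_{R+1}}|Q_s|^2ds.$$
The last expectation is at most $C$ by Lemma \ref{le:energy}(ii). This proves the claim for large $k$, and the same bound covers the remaining values of $k$.
\end{proof}

\begin{lemma}
\label{le:compact}
Let $(a^n,b^n,f^n,u^n)$ be regular systems of the same size $A$. Along a subsequence, $u^n$ converges locally uniformly on $[0,T)\times\RR^d$ to a locally H\"older continuous function, and $\partial_xu^n$ converges a.e.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{le:holder} and the Arzel\`a-Ascoli theorem. For the second it suffices to show that $\partial_xu^n$ is Cauchy in measure near each point of $(0,T)\times\RR^d$.

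Take $R$ large and let $w^n=\exp(N_0|u^n-e|^2)$ be as in Lemma \ref{le:energy}(i). The functions $\tilde w^n=w^n+C\int_0^t\kappa_n^2ds$ are uniformly bounded on $[0,T]\times\BB_R$ and satisfy $\cL_{a^n}\tilde w^n\ge0$ there. After a translation and a parabolic dilation, we may assume that the given point lies in $U=(\frac14,\frac12)\times\BB_{1/2}$, that these properties hold on $(0,1)\times\BB_1$, and that $w^n$ converges uniformly there. Adding a function of time does not affect \eqref{fo:touch}. So by (K3), $w^n$ satisfies \eqref{fo:touch} on $U$ outside a set $\Gamma^n_l$ with $|\Gamma^n_l|\le Cl^{-\eta}$.

Let $h^n_l(t,\cdot)$ be the least concave majorant of $w^n(t,\cdot)-l|\cdot|^2$ on $\BB_1$. For $(t,x)\in U\setminus\Gamma^n_l$, it lies between this function and its tangent plane at $x$. Hence
$$\partial_xh^n_l(t,x)=\partial_xw^n(t,x)-2lx^\dagger\qquad\text{on }U\setminus\Gamma^n_l.$$
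For fixed $l$ the functions $h^n_l$ converge uniformly, because taking the concave majorant does not increase uniform distances. Being concave in $x$, they have spatial gradients which converge a.e. Consequently, for every $\delta>0$,
$$\limsup_{n,n'\to\infty}\big|U\cap\{|\partial_xw^n-\partial_xw^{n'}|>\delta\}\big|\le2Cl^{-\eta}.$$
Letting $l\to\infty$, we see that $\partial_xw^n$ converges in measure on $U$. So does $\partial_x|u^n-e|^2=\partial_xw^n/(N_0w^n)$. Finally, if $e_i$ is the $i$-th basis vector of $\RR^p$, the $i$-th row of $2\partial_xu^n$ is $\partial_x|u^n|^2-\partial_x|u^n-e_i|^2$.
\end{proof}

Our last lemma collects what is needed to pass to the limit. Given a process $X$ and Borel functions $u$ and $q$ with values in $\RR^p$ and $\RR^{p\times d}$, we set
\begin{equation}
\label{fo:laws}
\begin{split}
&\nu_t=\PP_{(X_t,u(t,X_t),q(t,X_t))},\qquad v(t,x)=\zeta\big(t,x,u(t,x),q(t,x),\nu_t\big),\\
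&\mu_t=\PP_{(X_t,u(t,X_t),v(t,X_t))}=\zeta_t[\nu_t].
\end{split}
\end{equation}
In all cases below $\nu_t\in\cP_2$ for a.e. $t$, and we replace $\nu_t$ by a Dirac mass at the other times. For a regular system, we use \eqref{fo:laws} with $q=\partial_xu$ and with the solution of \eqref{fo:sde} of initial law $\lambda$.

\begin{lemma}
\label{le:limit}
Let $(a^n,b^n,f^n,u^n)$ be regular systems, let $(X^n,W^n)$ solve the corresponding equations \eqref{fo:sde} with initial law $\lambda$, and assume that $\sup_n\EE\int_0^T|b^n(t,X^n_t)|^2dt<\infty$. Along a subsequence, these pairs can be realized on one probability space so as to converge uniformly, a.s., to a pair $(X,\bar W)$. The process $\bar W$ is a Wiener process for the filtration of this pair, and the following hold.

(i) If Borel functions $\varphi^n$ converge to $\varphi$ a.e. on $[0,T]\times\RR^d$, then $\varphi^n(t,X^n_t)\to\varphi(t,X_t)$ in $dt\otimes\PP$-measure. If this convergence holds in $L^2$, then $\int_0^t\varphi^n(s,X^n_s)dW^n_s\to\int_0^t\varphi(s,X_s)d\bar W_s$ in probability for each $t$.

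(ii) If the $a^n$ are H\"older continuous in $x$ uniformly in $(n,t)$, and $\varphi^n\to\varphi$ a.e. on $\RR^d$, then $\varphi^n(X^n_T)\to\varphi(X_T)$ in probability.

(iii) Assume that $(u^n,\partial_xu^n)\to(u,q)$ a.e. and that $|X^n|^2+|Y^n|^2+|Q^n|^2$ is uniformly integrable for $dt\otimes\PP$. Define $v,\mu$ from $(X,u,q)$ by \eqref{fo:laws}. Then, along a further subsequence,
$$(B,F,\Sigma)(t,x,u^n,v^n,\mu^n_t)\to(B,F,\Sigma)(t,x,u,v,\mu_t)\qquad\text{for a.e. }(t,x).$$
\end{lemma}

\begin{proof}
The laws of $(X^n,W^n)$ are tight, so the first assertion follows from Skorokhod's theorem. The entropy of the law of $X^n$ with respect to the corresponding driftless law is bounded. Take the product of both laws with the uniform law on $[0,T]$. Then (K1) and \eqref{fo:entropy} give
$$\sup_n\EE\int_0^T\one_\Gamma(t,X^n_t)dt\le\frac C{\log(1/|\Gamma|)}\qquad\text{for }|\Gamma|\text{ small}.$$
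This bound passes to $X$, first for open sets by Fatou's lemma and then for Borel sets.

By the theorems of Egorov and Lusin, outside a subset of $[0,T]\times\BB_R$ of arbitrarily small measure, $\varphi^n$ converges uniformly and $\varphi$ agrees with a continuous function. Since $R$ is arbitrary, the first part of (i) follows. For the second part, approximate $\varphi(t,X_t)$ in $L^2$ by $\psi(t,X_t)$ with $\psi$ smooth and compactly supported, and approximate the integrals of $\psi$ by Riemann sums. Both errors are small uniformly in large $n$.

Under the assumption of (ii), the driftless processes have uniformly bounded densities at time $T$, by the Gaussian upper bound for uniformly elliptic coefficients which are H\"older continuous in space (see \cite{MPZ}). The argument above then applies at time $T$.

In (iii), part (i) and uniform integrability show that $(X^n,Y^n,Q^n)$ converges to $(X,u(\cdot,X),q(\cdot,X))$ in $L^2(dt\otimes\PP)$. Along a subsequence, $W_2(\nu^n_t,\nu_t)\to0$ for a.e. $t$, and so $v^n\to v$ a.e. by (H4). Using (i) again, with $|v^n|\le\sqrt L|\partial_xu^n|$, we get $v^n(\cdot,X^n)\to v(\cdot,X)$ in $L^2(dt\otimes\PP)$. Along a further subsequence $W_2(\mu^n_t,\mu_t)\to0$ for a.e. $t$. We conclude by (H1).
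\end{proof}

\subsection{Fixed Point Argument for the Truncated System}

Fix $n\ge1$. Let $\Pi_n$ be the projection onto the closed ball of radius $n$ centered at the origin, in any dimension. Let $\chi_n$ be a standard mollifier supported in the ball of radius $1/n$ of $\RR^{d+1}$ or $\RR^d$. We denote by $E_n$ the set of quadruples $(\hat a,b,f,\hat g)$ of Borel functions, the first three defined on $[0,T]\times\RR^d$ and the last on $\RR^d$, such that
$$\hat a\in\bS_L,\qquad|b|\le n,\qquad|f|\le n\one_{\BB_n}(x),\qquad|\hat g|\le n\one_{\BB_n}(x).$$
It is a closed convex subset of a product of $L^1$ spaces with weight $e^{-|x|}$.

Given an element of $E_n$, extend $\hat a$ by $I_d$ for $t\notin[0,T]$ and set $a=\chi_n*\hat a$, $g=\chi_n*\hat g$. By the linear theory \cite[Chapter 5]{Krylov08}, equation \eqref{fo:pde} with $u(T,\cdot)=g$ has a unique solution in $W^{1,2}_\sr$. It does not depend on $\sr\in[2,\infty)$, and its norm is bounded over $E_n$. So $(a,b,f,u)$ is a regular system. With $X,v,\mu$ as in \eqref{fo:laws}, we define $\Phi_n(\hat a,b,f,\hat g)\in E_n$ to be
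$$\Big(\Sigma\Sigma^\dagger,\ \Pi_nB,\ \one_{\BB_n}\Pi_nF,\ \one_{\BB_n}\Pi_nG(\cdot,\PP_{X_T})\Big),$$
where $\Sigma$, $B$ and $F$ are evaluated at $(t,x,u(t,x),v(t,x),\mu_t)$.

\begin{proposition}
\label{pr:fixed}
The map $\Phi_n$ has a fixed point.
\end{proposition}

\begin{proof}
Take a sequence of inputs in $E_n$, indexed by $j$. By Sobolev embedding, along a subsequence, $u^j$ converges to some $u$ weakly in $W^{1,2}_\sr$, $\sr>d+2$, and $(u^j,\partial_xu^j)\to(u,\partial_xu)$ boundedly and locally uniformly. The variables $\sup_t|X^j_t-X^j_0|$ are bounded in $L^4$, so $\sup_t|X^j_t|^2$ is uniformly integrable. Lemma \ref{le:limit}(iii) thus applies, and $W_2(\PP_{X^j_T},\PP_{X_T})\to0$. Along a subsequence the outputs converge a.e. and boundedly, hence in $E_n$, to the quadruple built from $(X,u,\partial_xu)$. The range of $\Phi_n$ is therefore relatively compact.

Assume now that the inputs converge to $(\hat a,b,f,\hat g)$. Then $a^j\to a$ and $g^j\to g$ locally uniformly, and along a subsequence $(b^j,f^j)\to(b,f)$ a.e. So $u$ solves \eqref{fo:pde} with terminal value $g$, and $(X,\bar W)$ solves \eqref{fo:sde} by Lemma \ref{le:limit}(i). By uniqueness for these two equations, the limit of the outputs is $\Phi_n(\hat a,b,f,\hat g)$. Hence $\Phi_n$ is continuous, and Schauder's theorem applies.
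\end{proof}

\subsection{Removing the Truncation}

For each $n$ we choose a fixed point $(\hat a^n,b^n,f^n,\hat g^n)$, in the version given by the formula for $\Phi_n$. We denote by $(a^n,b^n,f^n,u^n)$ the associated regular system and by $X^n$ its diffusion with initial law $\lambda$.

\begin{lemma}
\label{le:apriori}
There is $\varepsilon_0=\varepsilon_0(L,T,d,p)>0$ such that, if $\ell_1\ell_2\le\varepsilon_0$, these systems have a common size $A$, and the variables
$$\Xi^n=\sup_{t\le T}\big(|X^n_t|^2+|Y^n_t|^2\big)+\int_0^T|Q^n_t|^2dt$$
are uniformly integrable.
\end{lemma}

\begin{proof}
We drop the index $n$. Here $c_*$ denotes constants depending only on $L,T,d,p$, while $C$ may also depend on $K,\ell_1,\ell_2,\lambda$. Put
$$\cX=\sup_s|X_s|,\qquad\cY=\sup_s|Y_s|+\Big(\int|Q_s|^2ds\Big)^{1/2}.$$
All the norms below are finite, because the system is regular. Writing $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, we get from (H2) and $|v|\le\sqrt L|\partial_xu|$ that
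\begin{equation*}
\begin{split}
\|b(s,X_s)\|_2&\le K+2L\|X_s\|_2+2\ell_1\big(\|Y_s\|_2+\sqrt L\|Q_s\|_2\big),\\
\|f(s,X_s)\|_2&\le K+2\ell_2\|X_s\|_2+2L\big(\|Y_s\|_2+\sqrt L\|Q_s\|_2\big),
\end{split}
\end{equation*}
and $\|Y_T\|_2\le C+2\ell_2\|X_T\|_2$. Gronwall's lemma gives $\|\cX\|_2\le C+c_*\ell_1\|\cY\|_2$. For the backward equation we start from
$$\|Y_t\|_2^2+L^{-1}\int_t^T\|Q_s\|_2^2ds\le\|Y_T\|_2^2+2\int_t^T\|Y_s\|_2\|f(s,X_s)\|_2ds.$$
The inequalities of Young, Gronwall and Doob give $\|\cY\|_2\le C+c_*\ell_2\|\cX\|_2$. If $c_*^2\ell_1\ell_2\le1/2$, we obtain $\|\cX\|_2+\|\cY\|_2\le C$. In particular $\kappa(t)=1+M(\mu_t)$ satisfies $\int_0^T\kappa^2dt\le C$.

We now work on $[t,T]$ under $\PP_{t,x}$, with the same functions $b,f,g$. They satisfy
\begin{equation*}
\begin{split}
|b|&\le C\kappa+L|X|+\ell_1(|Y|+\sqrt L|Q|),\\
|f|&\le C\kappa+\ell_2|X|+L(|Y|+\sqrt L|Q|),\qquad|Y_T|\le C+\ell_2|X_T|.
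\end{split}
\end{equation*}
Gronwall's lemma and the standard $L^4$ estimate for backward equations with linear growth \cite[Section 3]{BDHPS} give
$$\|\cX\|_4\le C(1+|x|)+c_*\ell_1\|\cY\|_4,\qquad\|\cY\|_4\le C+c_*\ell_2\|\cX\|_4.$$
For $\varepsilon_0$ small enough, $\|\cX\|_4+\|\cY\|_4\le C(1+|x|)$. Hence $|u(t,x)|\le C(1+|x|)$, and \eqref{fo:size} follows. Finally, conditioning on the initial value,
$$\EE\big[\Xi^n\one_{\{\Xi^n>k\}}\big]\le C\int\min\big(1+|x|^2,\,k^{-1}(1+|x|^4)\big)\lambda(dx),$$
and the right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
We extract subsequences without changing notation. By Lemma \ref{le:apriori}, the processes $b^n(t,X^n_t)$ and $f^n(t,X^n_t)$ are bounded in $L^2(dt\otimes\PP)$. By Lemmas \ref{le:compact} and \ref{le:limit}, we may assume that $u^n\to u$ locally uniformly on $[0,T)\times\RR^d$, that $\partial_xu^n\to q$ a.e., and that $(X^n,W^n)\to(X,\bar W)$ a.s. We set $q=0$ where $\partial_xu^n$ does not converge.

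\vskip2pt
\emph{The terminal condition.} By uniform integrability, $W_2(\PP_{X^n_T},\PP_{X_T})\to0$. Put $g=G(\cdot,\PP_{X_T})$. In case (a) of (H1), $g^n\to g$ locally uniformly. In case (b), $g^n\to g$ in $L^1_{\rm loc}$, hence a.e. along a subsequence, and Lemma \ref{le:limit}(ii) applies. In both cases $Y^n_T=g^n(X^n_T)\to g(X_T)$ in probability, and therefore in $L^2$.

\vskip2pt
\emph{Uniform integrability of $|Q^n|^2$.} Let $S<T$ and let $h:\RR^d\to\RR^p$ be bounded and continuous. The variable $Y^n_S$ is the conditional expectation of $Y^n_T+\int_S^Tf^ndt$ given the past of $X^n$ at time $S$. Therefore
$$L^{-1}\EE\int_S^T|Q^n_t|^2dt\le\EE\Big|Y^n_T+\int_S^Tf^ndt-Y^n_S\Big|^2\le\EE\Big|Y^n_T+\int_S^Tf^ndt-h(X^n_S)\Big|^2.$$
The upper limit in $n$ of the right-hand side is at most $2\EE|g(X_T)-h(X_S)|^2+C(T-S)$. Letting $S\to T$, and then $h\to g$ in $L^2(\PP_{X_T})$, we get
\begin{equation}
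\label{fo:layer}
\lim_{S\to T}\limsup_{n\to\infty}\EE\int_S^T|Q^n_t|^2dt=0.
\end{equation}
By Lemma \ref{le:ui},
$$\EE\int_0^T|Q^n_t|^2\one_{\{|Q^n_t|\ge k\}}dt\le\frac{C_{R,S}}{\log k}+\EE\big[\Xi^n\one_{\{\Xi^n\ge R^2\}}\big]+\EE\int_S^T|Q^n_t|^2dt.$$
We take the upper limit in $n$, and then let $k\to\infty$, $R\to\infty$ and $S\to T$, in this order. Each $Q^n$ being bounded, Lemma \ref{le:apriori} and \eqref{fo:layer} show that $|Q^n|^2$ is uniformly integrable for $dt\otimes\PP$.

\vskip2pt
\emph{The limiting equations.} Define $v,\mu$ from $(X,u,q)$ by \eqref{fo:laws}, and set
$$(b,f,\sigma)(t,x)=(B,F,\Sigma)\big(t,x,u(t,x),v(t,x),\mu_t\big),\qquad a=\sigma\sigma^\dagger.$$
By Lemma \ref{le:limit}(iii), $(\hat a^n,b^n,f^n)\to(a,b,f)$ a.e. Then $a^n=\chi_n*\hat a^n\to a$ in $L^1_{\rm loc}$, and a.e. along a subsequence. We apply Lemma \ref{le:limit}(i). Along the processes $X^n$, the terms $b^n$ and $f^n$ converge in $L^1(dt\otimes\PP)$, while $(a^n)^{1/2}$ and $\partial_xu^n(a^n)^{1/2}$ converge in $L^2(dt\otimes\PP)$. Hence, for $t<T$,
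\begin{equation}
\label{fo:limit}
\begin{split}
X_t&=X_0+\int_0^tb\,ds+\int_0^ta^{1/2}d\bar W_s,\\
u(t,X_t)&=g(X_T)+\int_t^Tf\,ds-\int_t^Tq\,a^{1/2}d\bar W_s.
\end{split}
\end{equation}
With $u(T,\cdot)=g$, both identities hold on $[0,T]$, and $Y_t=u(t,X_t)$ is continuous there.

Enlarge the space with an independent $m$-dimensional Wiener process $\tilde W$, and define
$$dW_t=\sigma^\dagger a^{-1/2}d\bar W_t+(I_m-\sigma^\dagger a^{-1}\sigma)d\tilde W_t.$$
Since $\sigma^\dagger a^{-1}\sigma$ is an orthogonal projection, $W$ is a Wiener process by L\'evy's theorem. Moreover $\sigma\,dW=a^{1/2}d\bar W$. By \eqref{fo:root} and \eqref{fo:laws}, $v=q\sigma$. So $Z_t=v(t,X_t)$ satisfies $Z\,dW=q\,a^{1/2}d\bar W$, and $\mu_t=\PP_{(X_t,Y_t,Z_t)}$ for a.e. $t$. Thus \eqref{fo:limit} is the system \eqref{fo:fbsde}. The required integrability follows from Lemma \ref{le:apriori} and Fatou's lemma.
\end{proof}

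\subsection{Strong Solvability}

We need two more known results.

\vskip4pt
(K4) \emph{Mixed norm estimate} \cite{DK}. Let $\sr,\st\in(1,\infty)$, and let $a:[0,T]\times\RR^d\to\bS_L$ be Borel and H\"older continuous in $x$, uniformly in $t$. If $w,\partial_xw,\partial_x^2w,\partial_tw$ belong to $L^\st(0,T;L^\sr(\RR^d))$ and $w(T,\cdot)=0$, then $\|\partial_x^2w\|\le C\|\cL_aw\|$ in this space. The constant depends only on $d,L,T,\sr,\st$ and on the H\"older exponent and constant of $a$.

\vskip4pt
(K5) \emph{Krylov's strong existence theorem} \cite[Theorem 2.4]{Krylov22}, in the case where the Morrey parts of the coefficients vanish. Let $d\ge3$, and let $b$ and $\sigma$ be Borel, with values in $\RR^d$ and $\RR^{d\times m}$. Assume that $\sigma\sigma^\dagger\in\bS_L$ and that $\sup_x(|b(t,x)|+|\partial_x\sigma(t,x)|)$ is bounded by a square integrable function of $t$, the derivative being taken in the Sobolev sense. Then $dX=b\,dt+\sigma\,dW$ has a strong solution from every starting point.

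\vskip4pt
Under the assumptions of (K5), uniqueness in law follows from It\^o's theorem for $b=0$ and from Girsanov's theorem. Strong existence and uniqueness in law imply pathwise uniqueness \cite{Cherny}. Pathwise uniqueness extends to $d\le2$ by adding independent Brownian coordinates.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
We keep the notation of the previous proof. Fix $S<T$ and $R\ge1$. We claim that, for all large $n$,
\begin{equation}
\label{fo:grad}
\int_0^S\sup_{x\in\BB_R}|\partial_xu^n(t,x)|^2dt\le C.
\end{equation}
For $\rho\in[0,1]$ let $S_\rho=S+\rho(T-S)/2$ and $U_\rho=[0,S_\rho]\times\BB_{R+\rho}$. By Lemma \ref{le:holder}, the $u^n$ are uniformly $\alpha$-H\"older in $x$ on a neighborhood of $\overline U_1$ in $[0,T)\times\RR^d$, for some $\alpha\in(0,1)$. By the assumption on $\Sigma$, so are the functions $\hat a^n=\Sigma\Sigma^\dagger(t,x,u^n,\mu^n_t)$. Hence the $a^n$ are uniformly $\alpha$-H\"older in $x$ on $U_1$ for large $n$. Their restrictions to $U_1$ extend to coefficients satisfying (K4) with a common constant.

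Fix $\sr>2\vee(d/\alpha)$ and set
$$\vartheta=\frac{1-\alpha}{2-\alpha-d/\sr}<\frac12,\qquad\st=2(1-\vartheta)\in(1,2).$$
Dropping the index $n$, put
$$\Lambda_\rho(t)=1+\sup_{\BB_{R+\rho}}|\partial_xu(t,\cdot)|,\qquad H_\rho(t)=1+\|\partial_x^2u(t,\cdot)\|_{L^\sr(\BB_{R+\rho})},$$
and $\Psi(\rho)=\|H_\rho\|_{L^\st(0,S_\rho)}<\infty$. Morrey's embedding and interpolation between H\"older norms give $\Lambda_\rho\le CH_\rho^\vartheta$ on $[0,S_1]$.

For $\rho<\rho'$, let $\psi$ be a smooth cut-off function on $[0,T]\times\RR^d$, equal to $1$ on $U_\rho$ and to $0$ outside $U_{\rho'}$, with $|\partial_t\psi|+|\partial_x\psi|+|\partial_x^2\psi|\le C(\rho'-\rho)^{-2}$. By \eqref{fo:pde}, \eqref{fo:size} and Young's inequality, for every $\delta>0$ we have on $U_{\rho'}$
\begin{equation*}
\begin{split}
|\cL_a(\psi u)|&\le C\big(\kappa+(\rho'-\rho)^{-2}+\Lambda_{\rho'}\big)\Lambda_{\rho'}\\
&\le\delta H_{\rho'}+C_\delta\big(\kappa+(\rho'-\rho)^{-2}\big)^{1/(1-\vartheta)}.
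\end{split}
\end{equation*}
By the choice of $\st$, the function $\kappa^{1/(1-\vartheta)}$ is bounded in $L^\st$. For $\delta$ small, (K4) thus gives
$$\Psi(\rho)\le\tfrac1{32}\Psi(\rho')+C(\rho'-\rho)^{-4}.$$
Iterating along $\rho_j=1-2^{-j}$, we get $\Psi(0)\le C$. Since $\Lambda_0^2\le CH_0$, this proves \eqref{fo:grad}.

By Fatou's lemma, $\Lambda(t)=\liminf_n\sup_{\BB_R}|\partial_xu^n(t,\cdot)|$ belongs to $L^2(0,S)$. On $\BB_R$ it bounds both $|q(t,\cdot)|$ and the Lipschitz constant of $u(t,\cdot)$. So $|b(t,\cdot)|$ and the Lipschitz constant of $\sigma(t,\cdot)$ are bounded there by $C(1+M(\mu_t)+\Lambda(t))$, which is square integrable on $[0,S]$. Replace $b$ by $b\one_{\BB_R}$ and compose $\sigma$ with the projection onto $\overline\BB_R$. The resulting equation is pathwise unique on $[0,S]$, by (K5) and the comments following it. As $R$ and $S$ are arbitrary, pathwise uniqueness holds for
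$$dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t,\qquad0\le t\le T.$$
Part (i) provides a weak solution with initial law $\lambda$. By the Yamada-Watanabe theorem there is a strong solution on any prescribed space, and the law of $(X,W)$ is the same as in part (i). Hence $(X_t,u(t,X_t),v(t,X_t))_{0\le t\le T}$ is a strong solution of \eqref{fo:fbsde}.
\end{proof}

\begin{remark}
The preprint \cite{Krylov22} is needed only because $B$ and $F$ may grow with the moments of $Z$. Suppose that (H2) holds with $M(\mu^y)$ in place of $M(\mu^{y,z})$, as it does in \cite{CD}. Then $\kappa$ can be taken bounded uniformly in $n$. The same proof with $\st=\sr$ large bounds $u^n$ locally in $W^{1,2}_\sr$. So $b$ is locally bounded and $\sigma$ is locally Lipschitz in $x$, and Veretennikov's theorem \cite{Ver} replaces (K5).
\end{remark}

\subsection{Counter-Examples}

We show that (H4), the restriction on $\ell_1\ell_2$, and the additional assumption of part (ii) cannot be omitted. Uniqueness already fails under the assumptions of \cite{CD}, as shown there.

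\begin{proposition}
\label{pr:counter}
There are bounded coefficients, Lipschitz continuous in $(x,y,z,\mu)$, satisfying (H3) and depending on $\mu$ only through $\mu^{x,y}$, for which \eqref{fo:fbsde} has no weak solution.
\end{proposition}

\begin{proof}
Take $T=1$, $d=m=2$, $X_0=0$ and $p=5$. Write $x=(x_1,x_2)$ and $y=(y_1,y_2,y_3)\in\mathbb C\times\mathbb C\times\RR$, and split $z=(z_1,z_2,z_3)$ accordingly. Let $h(s)=1+{\rm dist}(s,2\mathbb Z)$. Let $\delta(\mu)$ be the projection of $\int(x_2+y_3)d\mu$ onto $[0,1]$, and set
$$V(t,z,\mu)=\big(1-\delta(\mu)^2\big)\big((|z_1|\vee1)\wedge2\big)+\delta(\mu)^2\,h\big(t/\delta(\mu)\big),$$
the last term being $0$ if $\delta(\mu)=0$. This function is Lipschitz continuous and takes values in $[1,2]$. With $V_t=V(t,Z_t,\mu_t)$, consider the system
\begin{align*}
dX_{1,t}&=V_t\,dW_{1,t},&dX_{2,t}&=(|Y_{2,t}|\wedge1)dt+dW_{2,t},\\
dY_{1,t}&=-\tfrac12V_t^2e^{iX_{1,t}}dt+Z_{1,t}dW_t,&Y_{1,T}&=e^{iX_{1,T}},\\
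dY_{2,t}&=-e^{2\pi iV_t}dt+Z_{2,t}dW_t,&Y_{2,T}&=0,\\
dY_{3,t}&=-(|Y_{2,t}|\wedge1)dt+Z_{3,t}dW_t,&Y_{3,T}&=0.
\end{align*}
Assume that it has a solution. Computing $\EE[X_{2,t}+Y_{3,t}]$, we find that $\delta(\mu_t)$ equals the constant
$$\delta=\EE\int_0^1(|Y_{2,s}|\wedge1)ds.$$
The drift of $Y_2$ has modulus one, so $Y_2$ does not vanish identically and $\delta>0$.

By It\^o's formula, $Y_1-e^{iX_1}$ is a martingale with terminal value $0$. Hence $|Z_{1,t}|=V_t$ a.e., and the definition of $V$ forces $V_t=h(t/\delta)$. Thus $Y_{2,t}=\int_t^1e^{2\pi ih(s/\delta)}ds$. On each interval $[j\delta,(j+1)\delta]$ the integrand goes once around the unit circle at constant speed. Its primitive vanishing at $0$ is therefore bounded by $\delta/\pi$. We get $|Y_{2,t}|\le2\delta/\pi$, and so $\delta\le2\delta/\pi$, a contradiction.
\end{proof}

For the growth condition, take $d=p=m=1$, $B=y$, $\Sigma=1$, $F=0$ and $G=\ell x$ with $\ell>0$. The mean $\bar y$ of $Y_t$ is constant and satisfies $\bar y=\ell(\EE[X_0]+T\bar y)$. There is no solution if $T=1/\ell$ and $\EE[X_0]\ne0$. So in a statement valid for all horizons, sublinear growth cannot be replaced by linear growth, however small the slope.

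Finally, take $B=F=G=0$, $X_0=0$ and $\Sigma=\one_{\{x\ge0\}}-\one_{\{x<0\}}$. Then (H1--4) hold, but the forward equation is Tanaka's equation, which has no strong solution.

\section{\textbf{Applications}}
\label{se:applications}

We give two simple models whose optimality systems fall outside the assumptions of \cite{CD,NX}. We refer to \cite{CDbook} for the corresponding maximum principles. In both models $T$ is arbitrary and $X_0$ has law $\lambda\in\cP_2(\RR^d)$. The letters $f$ and $g$ now stand for costs.

\subsection{Mean Field Games with Controlled Volatility}

Let $m=d$ and $0<\beta_1<\beta_2$. A player chooses a square integrable progressively measurable control $(\alpha_t,\beta_t)\in\RR^d\times[\beta_1,\beta_2]$, and her state follows $dX_t=\alpha_tdt+\beta_tdW_t$. Given a flow of measures $(\theta_t)$ and a terminal distribution $\lambda'$, she minimizes
$$J(\alpha,\beta)=\EE\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+\tfrac14\beta_t^4+f(t,X_t,\theta_t)\Big)dt+g(X_T,\lambda')\Big].$$
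At an equilibrium, $\theta_t=\PP_{(X_t,\alpha_t,\beta_t)}$ and $\lambda'=\PP_{X_T}$. We assume that $f$ and $g$ are Borel, convex and differentiable in $x$, and bounded at $x=0$. We also assume that $\partial_xf$ and $\partial_xg$ are bounded, and jointly continuous in the state and the measure.

Let $\Pi$ be the projection onto $[\beta_1,\beta_2]$. The function $\alpha\cdot y+\beta\tr z+\frac12|\alpha|^2+\frac14\beta^4$ is minimized by $\hat\alpha=-y$ and $\hat\beta(z)=\Pi((-\tr z)^{1/3})$. The optimality system is \eqref{fo:fbsde} with
$$B=-y,\qquad\Sigma=\hat\beta(z)I_d,\qquad F=\partial_xf(t,x,\theta[\mu]),\qquad G=\partial_xg,$$
where $\theta[\mu]$ is the image of $\mu$ under $(x,y,z)\mapsto(x,-y,\hat\beta(z))$. Assumptions (H1--3) hold with $\ell_2=0$. Comparing $-\tr q$ with $\beta_1^2$ and $\beta_2^2$, one checks that (H4) holds with
$$\zeta(q)=\Pi\Big(\sqrt{(-\tr q)^+}\Big)\,q.$$
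Theorem \ref{th:main}(i) thus provides a solution. Put $(\alpha_t,\beta_t)=(-Y_t,\hat\beta(Z_t))$, and let $(\alpha',\beta')$ be another control on the same space, with state $X'$. Convexity and It\^o's formula for $Y\cdot(X'-X)$ give
\begin{equation*}
\begin{split}
J(\alpha',\beta')-J(\alpha,\beta)\ge\EE\int_0^T\Big(&(\alpha'_t-\alpha_t)\cdot Y_t+(\beta'_t-\beta_t)\tr Z_t\\
&+\tfrac12(|\alpha'_t|^2-|\alpha_t|^2)+\tfrac14\big((\beta'_t)^4-\beta_t^4\big)\Big)dt\ge0.
\end{split}
\end{equation*}
We have obtained an equilibrium in feedback form. Equilibria with controlled volatility can also be constructed by relaxation, as in \cite{Lacker}. The present argument solves the adjoint system as well, with no monotonicity in the measure.

\subsection{Control of McKean-Vlasov Dynamics with Interaction in the Volatility}

We now consider the minimization of
$$\EE\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+f(X_t,\PP_{X_t})\Big)dt+g(X_T,\PP_{X_T})\Big],\qquad dX_t=\alpha_tdt+\sigma(X_t,\PP_{X_t})dW_t.$$
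We assume that $\sigma\sigma^\dagger\in\bS_L$, and that $\sigma$, $f$ and $g$ have bounded and jointly continuous derivatives in $x$ and, in the sense of Lions, in the measure. The Pontryagin system \cite[Chapter 6]{CDbook} is \eqref{fo:fbsde} with $B=-y$, $\Sigma=\sigma(x,\mu^x)$ and
\begin{equation*}
\begin{split}
F&=\partial_xf(x,\mu^x)+\partial_x\sigma(x,\mu^x)\cdot z\\
&\qquad+\int\big[\partial_\mu f(x',\mu^x)(x)+\partial_\mu\sigma(x',\mu^x)(x)\cdot z'\big]d\mu(x',y',z'),\\
G&=\partial_xg(x,\mu^x)+\int\partial_\mu g(x',\mu^x)(x)\,d\mu^x(x'),
\end{split}
\end{equation*}
where the dot denotes contraction over the two indices of $\sigma$. When the volatility depends on the distribution of the state, the driver thus involves the joint law of $(X,Z)$, and it grows linearly both in $z$ and in $M(\mu^z)$. Assumptions (H1--4) hold with $\ell_2=0$, and $\Sigma$ is Lipschitz in $x$. By Theorem \ref{th:main}(ii) the system has a strong solution, although $F$ and $G$ are merely continuous. Without convexity, this solution satisfies the first order conditions of the problem but need not be a minimizer.

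\end{document}
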